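\documentclass[11pt]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Sp}{\mathbb S}

\title[A sharp Bernstein theorem for minimal maps]{A sharp Bernstein theorem for minimal maps from the three-sphere to the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a map between the unit spheres $\Sp^3$ and $\Sp^2$ with minimal graph and $2$-dilation at most $4$ is either constant or a Hopf fibration. The constant $4$ is optimal. The proof uses a Bochner formula for minimal maps into surfaces, which also gives a theorem of Eells--Sampson type in every dimension with no restriction on the slope.
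\end{abstract}
\maketitle

\section{Introduction}

We study the minimal surface system
\begin{equation}\label{eq:mss}
g^{ij}\nabla_i\nabla_jf=0,\qquad g=g_M+f^*g_N,
\end{equation}
for a smooth map $f$ from a closed connected Riemannian manifold $(M^n,g_M)$, $n\ge2$, to a connected Riemannian surface $(N,g_N)$. Covariant derivatives are those of $g_M$ and $g_N$. The system says that the graph of $f$ is minimal in $M\times N$, and its solutions are called minimal maps. Let $\lambda_1,\lambda_2\ge0$ be the singular values of $df$. The $2$-dilation and the slope of $f$ are
\[
J=\lambda_1\lambda_2,\qquad v=\sqrt{(1+\lambda_1^2)(1+\lambda_2^2)}.
\]
We write $K_N$ for the Gauss curvature of $N$. Our aim is to find the smallest $2$-dilation that a nonconstant minimal map can have.

The known Bernstein theorems of this kind concern area decreasing maps, for which $J\le1$. Wang \cite{Wang} and Tsui--Wang \cite{TW} used the evolution of $v$ and of the singular values to deform such maps by mean curvature flow. Savas-Halilaj--Smoczyk \cite{SS} proved Bernstein theorems for length decreasing and area decreasing minimal maps under bounds on the sectional and Ricci curvatures. Assimos--Savas-Halilaj--Smoczyk \cite{ASS} treated area decreasing maps into surfaces under a bi-Ricci curvature bound. For entire graphs in Euclidean space, Jost--Xin--Yang \cite{JXY} reached slopes up to $3$.

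The basic example lies well outside these ranges. Let $\Sp^2_\kappa$ be the round sphere of curvature $\kappa$. The Hopf fibration $\Sp^3\to\Sp^2_\kappa$ is a minimal map with $\lambda_1=\lambda_2=2/\sqrt\kappa$. For unit spheres it has $J=4$ and $v=5$. Markellos--Savas-Halilaj \cite{MS} characterized it among equivariant minimal submersions, and among minimal maps with constant singular values and second fundamental form of constant length. They also proved a pinching theorem for minimal submersions. Related results for harmonic maps are due to Georgakopoulos--Magliaro--Mari--Savas-Halilaj \cite{GMMS}. We show that the Hopf fibration is exactly the threshold for the Bernstein property. No symmetry, rank or second order hypothesis is needed.

\begin{theorem}\label{thm:hopf}
Let $n=3$ and $0<\kappa\le4$. Assume that the sectional curvature of $M$ is at least $1$ and that $K_N\le\kappa$. If $f:M\to N$ is a minimal map with
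\[
\kappa J\le4\quad\text{on }M,
\]
then one of the following holds.
\begin{enumerate}
\item The map $f$ is constant.
\item $M$ and $N$ have constant curvatures $1$ and $\kappa$, and the lift $\Sp^3\to\Sp^2_\kappa$ of $f$ is the Hopf fibration up to isometries.
\end{enumerate}
\end{theorem}

The range of $\kappa$ contains the unit sphere, and also the sphere of radius $1/2$, onto which the Hopf fibration is a Riemannian submersion. For unit spheres we obtain three sharp constants.

\begin{corollary}\label{cor:spheres}
Let $f:\Sp^3\to\Sp^2$ be a minimal map between unit spheres. If $J\le4$, or $v\le5$, or $f$ is $2$-Lipschitz, then $f$ is constant or is the Hopf fibration up to isometries. None of the numbers $4$, $5$, $2$ can be increased.
\end{corollary}

The same method gives an analogue for minimal maps of the Bochner theorem of Eells--Sampson \cite{ES}. It holds in every dimension and involves only the Ricci curvature of $M$. The map need not be area decreasing, and its slope is unrestricted.

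\begin{theorem}\label{thm:ricci}
Let $n\ge2$ and let $\rho(x)$ be the least eigenvalue of $\Ric_M$ at $x$. If $f:M\to N$ is a minimal map and
\[
\rho\ge0,\qquad (K_N\circ f)\,J\le\rho\quad\text{on }M,
\]
then $\nabla df=0$. If moreover $\rho>0$ somewhere and $f$ is not constant, then $\lambda_1=\lambda_2$ and $(K_N\circ f)J=\rho$ on $M$.
\end{theorem}

For $n\ne3$ the bound $\rho$ cannot be replaced by $(1+\varepsilon)\rho$; see Section~\ref{sec:proofs}. We do not treat $\kappa>4$ in Theorem~\ref{thm:hopf}, and we do not classify minimal maps $\Sp^3\to\Sp^2$ with larger $2$-dilation.

The proof differs from the usual one in the choice of Laplacian. Earlier arguments apply the Laplacian of the graph metric $g$ to a function of the singular values, such as $\log v$. The result contains a quadratic form $2(p^2+q^2)+2Jpq$ in two components of the second fundamental form. This form is indefinite once $J>2$, and the Hopf fibration lies in its negative direction $p=-q$.

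We use the Laplacian of $g_M$ as well. Apply it to
\[
\log\Bigl(\sqrt{1+\lambda_1^2}+\sqrt{1+\lambda_2^2}\Bigr)
\]
and remove the third derivatives by subtracting a divergence, as in the $L^2$ estimates of Cordes and Talenti for nondivergence equations \cite{Cordes,Talenti}. Although this function of $df$ is not convex, the minimal surface system makes the remaining quadratic form positive definite at every slope. This proves Theorem~\ref{thm:ricci}. For Theorem~\ref{thm:hopf} we combine this identity with a second one for the graph Laplacian, which uses the divergence free tensor $vg^{ij}$. For minimal surfaces in $\mathbb R^4$ the second identity reduces to a classical formula for the Gauss curvature in terms of the Gauss map; compare Chern--Osserman \cite{CO}. The weights are chosen so that the quadratic part and the curvature part both vanish on the Hopf fibration.

Section~\ref{sec:bochner} contains the Bochner formula, and Section~\ref{sec:positivity} the positivity of its quadratic part. The theorems and the corollary are proved in Section~\ref{sec:proofs}.

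\section{A Bochner formula for minimal maps}\label{sec:bochner}

Let $f$ solve \eqref{eq:mss}. We write $f^\alpha_i$, $f^\alpha_{ij}$, $f^\alpha_{ijk}$ for the components of $df$, $\nabla df$, $\nabla^2df$ in orthonormal frames, with the last derivative written last. Let $\Delta f^\alpha=\sum_kf^\alpha_{kk}$. The operators $\Delta$ and $\diver$ refer to $g_M$.

At a given point choose orthonormal bases $e_1,\dots,e_n$ and $\eta_1,\eta_2$ with $df(e_i)=\lambda_i\eta_i$ for $i=1,2$ and $df(e_k)=0$ for $k\ge3$. We do not order $\lambda_1$ and $\lambda_2$. Put $\lambda_k=0$ for $k\ge3$, and $i'=3-i$ for $i=1,2$. Define
\[
\ell_i=\sqrt{1+\lambda_i^2},\quad c_i=\frac1{\ell_i},\quad s_i=\frac{\lambda_i}{\ell_i},\quad
L=\ell_1+\ell_2,\quad w=1+v,\quad u_i=\frac{\ell_{i'}}L .
\]
Then $v=\ell_1\ell_2$ and $v^2=(1+J)^2+(\lambda_1-\lambda_2)^2$. Hence
\begin{equation}\label{eq:algebra}
\begin{gathered}
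L^2=2w+\lambda_1^2+\lambda_2^2=w^2-J^2,\qquad
w\ge J+2,\\
u_1+u_2=1,\qquad L^2u_1u_2=v,\qquad L^2u_i=w+\lambda_{i'}^2,
\end{gathered}
\end{equation}
and $w=J+2$ exactly when $\lambda_1=\lambda_2$.

The second fundamental form of the graph has components $h_{\alpha ij}=c_\alpha c_ic_jf^\alpha_{ij}$. Since $g^{ij}=c_i^2\delta_{ij}$, equation \eqref{eq:mss} reads $\sum_ih_{\alpha ii}=0$. We list all the components as follows, where $i=1,2$ and $k\ge3$:
\[
\begin{gathered}
x_i=h_{iii},\qquad y_i=h_{ii'i'},\qquad z_i=h_{i'ii'},\qquad S_i=(h_{ikl})_{k,l\ge3},\\
a_k=h_{11k},\qquad b_k=h_{22k},\qquad p_k=h_{12k},\qquad q_k=h_{21k}.
\end{gathered}
\]
The equation becomes
\begin{equation}\label{eq:trace}
\tr S_i=-(x_i+y_i).
\end{equation}

The slope is a smooth function of the matrix $df$. By \eqref{eq:algebra}, so is $L$. Let
\[
\Phi=\log L,\qquad \Psi=\log v-\log L,
\]
and write $\Phi_{\alpha i}$ for the derivative of $\Phi$ with respect to $f^\alpha_i$. We use two smooth vector fields on $M$,
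\[
X_i=\nabla_i\Phi-\Phi_{\alpha i}\Delta f^\alpha,\qquad Y_i=vg^{ij}\nabla_j\Psi .
\]

For a constant $\tau$, set
\begin{equation}\label{eq:coefficients}
\begin{aligned}
A&=\frac{w-\tau J^2}{L^2},& B&=\frac{J(\tau w-1)}{L^2},\\
d_i&=u_i(c_{i'}^2+\tau s_{i'}^2),& m_i&=A+(1-\tau)u_is_{i'}^2.
\end{aligned}
\end{equation}
Note that $m_i+d_i=A+u_i$. Define the quadratic form
\[
Q_\tau=\sum_{i=1}^2\bigl(d_i|S_i|^2+H_i\bigr)+\sum_{k\ge3}(E_k+F_k),
\]
where
\[
\begin{aligned}
H_i&=(1-m_i)x_i^2+m_iy_i^2+z_i^2+2B(x_i+y_i)z_i,\\
E_k&=2d_1a_k^2+2d_2b_k^2
+\frac{(1-\tau)(\lambda_1a_k-\lambda_2b_k)^2+\tau(\lambda_1\ell_2a_k+\lambda_2\ell_1b_k)^2}{L^2},\\
F_k&=(A+u_1)p_k^2+(A+u_2)q_k^2+2Bp_kq_k.
\end{aligned}
\]
Finally, let $K_{ik}$ be the sectional curvature of $M$ on $e_i\wedge e_k$, and let
\begin{equation}\label{eq:R}
R_\tau=\frac1L\sum_{i=1}^2\lambda_is_i
\Bigl[\Ric_M(e_i,e_i)-\lambda_{i'}^2\Bigl(K_N-\tau\sum_{k\ge3}K_{ik}\Bigr)\Bigr].
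\end{equation}

\begin{proposition}\label{prop:bochner}
Every minimal map satisfies
\begin{equation}\label{eq:bochner}
\diver\bigl((1-\tau)X+\tau Y\bigr)=vQ_\tau+R_\tau .
\end{equation}
\end{proposition}

\begin{proof}
Both sides are affine in $\tau$, so we only need the cases $\tau=0$ and $\tau=1$.

We begin with the matrix derivatives. Let $\Theta$ be a smooth function on $2\times n$ matrices that is invariant under $O(2)\times O(n)$. Denote its derivatives with respect to the singular values by $\Theta_i$ and $\Theta_{ij}$. Consider a diagonal matrix $P$ with distinct positive singular values. There $\Theta_{\alpha i}=\Theta_\alpha\delta_{\alpha i}$, and second order perturbation of the eigenvalues of $PP^T$ gives
\[
\begin{aligned}
D^2\Theta[Z,Z]={}&\sum_{i,j\le2}\Theta_{ij}Z^i_iZ^j_j
+\frac{\lambda_1\Theta_1-\lambda_2\Theta_2}{\lambda_1^2-\lambda_2^2}\bigl((Z^1_2)^2+(Z^2_1)^2\bigr)\\
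&+2\,\frac{\lambda_2\Theta_1-\lambda_1\Theta_2}{\lambda_1^2-\lambda_2^2}Z^1_2Z^2_1
+\sum_{i\le2,\;k\ge3}\frac{\Theta_i}{\lambda_i}(Z^i_k)^2 .
\end{aligned}
\]
We have $\Phi_i=s_i/L$ and $\lambda_1^2-\lambda_2^2=(\ell_1-\ell_2)L$. Also
\[
\lambda_1s_1-\lambda_2s_2=\frac{(\ell_1-\ell_2)w}{v},\qquad
\lambda_2s_1-\lambda_1s_2=-\frac{(\ell_1-\ell_2)J}{v}.
\]
Therefore
\begin{equation}\label{eq:hessPhi}
\begin{aligned}
D^2\Phi[Z,Z]={}&\frac1L\sum_{i\le2}c_i^3(Z^i_i)^2-\frac{(s_1Z^1_1+s_2Z^2_2)^2}{L^2}\\
&+\frac{w\bigl((Z^1_2)^2+(Z^2_1)^2\bigr)-2JZ^1_2Z^2_1}{vL^2}
+\frac1L\sum_{i\le2,\;k\ge3}c_i(Z^i_k)^2.
\end{aligned}
\end{equation}
In the same way,
\begin{equation}\label{eq:hessv}
\begin{aligned}
D^2(\log v)[Z,Z]={}&\sum_{i\le2}(1-\lambda_i^2)c_i^4(Z^i_i)^2
+\frac{(Z^1_2)^2+(Z^2_1)^2-2JZ^1_2Z^2_1}{v^2}\\
&+\sum_{i\le2,\;k\ge3}c_i^2(Z^i_k)^2.
\end{aligned}
\end{equation}
By continuity, these two formulas hold for all $\lambda_1,\lambda_2\ge0$. We shall apply them to the matrices $Z_l$ with entries
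\[
(Z_l)^\alpha_i=f^\alpha_{il}=\ell_\alpha\ell_i\ell_lh_{\alpha il}.
\]
We also need the Ricci identity. For $i\le2$ and $k\ne i$, with no summation, it reads
\begin{equation}\label{eq:ricci}
f^i_{ikk}-f^i_{kki}=\lambda_i(K_{ik}-\lambda_k^2K_N).
\end{equation}

\smallskip
\emph{The case $\tau=0$.} The chain rule gives
\[
\diver X=\sum_lD^2\Phi[Z_l,Z_l]-\Delta f^\alpha\,\nabla_i\Phi_{\alpha i}
+\Phi_{\alpha i}(f^\alpha_{ikk}-f^\alpha_{kki}).
\]
By \eqref{eq:ricci}, the last term is $R_0$. We sort the first sum using \eqref{eq:hessPhi}. The terms in $S_i$ add up to $\ell_i|S_i|^2/L=vd_i|S_i|^2$. The terms in $p_k,q_k$ are
\[
\frac{v\bigl(w(p_k^2+q_k^2)-2Jp_kq_k\bigr)}{L^2}+\frac{v(\ell_2p_k^2+\ell_1q_k^2)}L=vF_k .
\]
The terms in $a_k,b_k$ are
\[
\begin{aligned}
&\frac{\ell_1(1+\ell_1^2)a_k^2+\ell_2(1+\ell_2^2)b_k^2}{L}
-\frac{(\lambda_1\ell_1a_k+\lambda_2\ell_2b_k)^2}{L^2}\\
&\qquad=\frac{2(\ell_1a_k^2+\ell_2b_k^2)}L+\frac{v(\lambda_1a_k-\lambda_2b_k)^2}{L^2}=vE_k .
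\end{aligned}
\]
The remaining terms split into one group in $(x_1,y_1,z_1)$ and one in $(x_2,y_2,z_2)$. By symmetry it is enough to treat the first, and we drop the subscript. It equals
\begin{equation}\label{eq:first}
\frac{\ell_1^3x^2+\ell_1^2\ell_2z^2}{L}
-\frac{\ell_1^2(\lambda_1\ell_1x+\lambda_2\ell_2z)^2}{L^2}
+\frac{v\ell_2^2\bigl(w(y^2+z^2)-2Jyz\bigr)}{L^2}.
\end{equation}

The equation enters through the term $\Delta f^1\,\nabla_i\Phi_{1i}$. By \eqref{eq:trace},
\[
\Delta f^1=\ell_1(\ell_1^2x+\ell_2^2y+\tr S_1)=\ell_1(\lambda_1^2x+\lambda_2^2y).
\]
Polarizing \eqref{eq:hessPhi}, and using \eqref{eq:trace} and $\ell_2w-L=\ell_1\lambda_2^2$, we find
\[
\begin{aligned}
\nabla_i\Phi_{1i}
&=\frac xL-\frac{\lambda_1^2\ell_1x+J\ell_2z}{L^2}+\frac{\ell_2(wy-Jz)}{L^2}+\frac{\tr S_1}L\\
&=\frac{\ell_1(\lambda_2^2y-\lambda_1^2x)-2J\ell_2z}{L^2}.
\end{aligned}
\]
Thus
\begin{equation}\label{eq:second}
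-\Delta f^1\,\nabla_i\Phi_{1i}
=\frac{\ell_1^2(\lambda_1^4x^2-\lambda_2^4y^2)+2Jv(\lambda_1^2x+\lambda_2^2y)z}{L^2}.
\end{equation}
The sum of \eqref{eq:first} and \eqref{eq:second} is
\[
\frac{\ell_1^2w\,x^2+(vw+\ell_1\lambda_2^2L)\,y^2+vL^2z^2-2Jv(x+y)z}{L^2}.
\]
This is $vH_1$, because for $\tau=0$ we have
\begin{equation}\label{eq:mzero}
vL^2m_1=vw+\ell_1\lambda_2^2L,\qquad vL^2(1-m_1)=\ell_1^2w .
\end{equation}
Hence $\diver X=vQ_0+R_0$.

\smallskip
\emph{The case $\tau=1$.} From $\nabla_ig_{ab}=f^\beta_{ai}f^\beta_b+f^\beta_af^\beta_{bi}$ we obtain
\[
\nabla_i(vg^{ij})=-vg^{jb}f^\beta_b\,g^{ia}f^\beta_{ia}=0 .
\]
Since $\Psi_i=\lambda_ic_i^2u_i$, it follows that
\begin{equation}\label{eq:divY}
\frac{\diver Y}{v}=\sum_lc_l^2D^2\Psi[Z_l,Z_l]
+\sum_{i\le2}\lambda_ic_i^2u_i\sum_kc_k^2f^i_{ikk}.
\end{equation}
Differentiating \eqref{eq:mss} in the direction $e_i$, $i\le2$, gives
\[
\sum_kc_k^2f^i_{kki}=2\ell_i^2\sum_{\beta\le2}\sum_l\lambda_\beta h_{\beta il}h_{i\beta l}.
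\]
We have $vc_i^2u_i=c_i\ell_{i'}^2/L$. Together with \eqref{eq:ricci}, this shows that the second sum in \eqref{eq:divY} equals
\begin{equation}\label{eq:third}
\frac{R_1}v+\sum_l\bigl(2\lambda_1^2u_1h_{11l}^2+2\lambda_2^2u_2h_{22l}^2+2Jh_{12l}h_{21l}\bigr).
\end{equation}
Fix $l$ and write $a,b,p,q$ for $h_{11l},h_{22l},h_{12l},h_{21l}$. By \eqref{eq:hessPhi} and \eqref{eq:hessv},
\[
\begin{aligned}
c_l^2D^2\Psi[Z_l,Z_l]={}&(u_1-\lambda_1^2)a^2+(u_2-\lambda_2^2)b^2+(\lambda_1u_2a+\lambda_2u_1b)^2\\
&+\Bigl(1-\frac{vw}{L^2}\Bigr)(p^2+q^2)-2J\Bigl(1-\frac v{L^2}\Bigr)pq
+\sum_{i\le2,\;k\ge3}u_ih_{ikl}^2 .
\end{aligned}
\]
For $\tau=1$ we have $A=1-vw/L^2$ and $B=Jv/L^2=Ju_1u_2$. Adding \eqref{eq:third} and using $u_1+u_2=1$, we obtain
\[
\begin{aligned}
\frac{\diver Y-R_1}{v}=\sum_l\Bigl[&u_1h_{11l}^2+u_2h_{22l}^2+(\lambda_1u_1h_{11l}+\lambda_2u_2h_{22l})^2\\
&+A(h_{12l}^2+h_{21l}^2)+2Bh_{12l}h_{21l}+\sum_{i\le2,\;k\ge3}u_ih_{ikl}^2\Bigr].
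\end{aligned}
\]
Here $d_i=u_i$, $m_i=A$, and $u_i+\lambda_i^2u_i^2=vw/L^2=1-A$. Sorting the components as before, we see that the right side is $Q_1$.
\end{proof}

\section{Positivity of the quadratic form}\label{sec:positivity}

Let $j=\tau J$. From \eqref{eq:algebra} and \eqref{eq:coefficients},
\begin{equation}\label{eq:AB}
A+B=\frac{1+j}{w+J},\qquad A-B=\frac{1-j}{w-J}.
\end{equation}
The determinant of the form $F_k$ is therefore
\begin{equation}\label{eq:det}
(A+u_1)(A+u_2)-B^2=\frac{1-j^2}{L^2}+A+u_1u_2=\frac{2w-jJ-j^2}{L^2}.
\end{equation}
With $t_i=x_i+y_i$, completing squares gives
\begin{equation}\label{eq:squares}
H_i=(x_i-m_it_i)^2+(z_i+Bt_i)^2+(m_i-m_i^2-B^2)t_i^2 .
\end{equation}

The first positivity statement has no hypothesis on the singular values.

\begin{lemma}\label{lem:zero}
For every $n\ge2$ and all $\lambda_1,\lambda_2\ge0$, the form $Q_0$ is positive definite.
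\end{lemma}

\begin{proof}
Since $d_i>0$, the forms $d_i|S_i|^2$ and $E_k$ are positive definite. So is $F_k$, by \eqref{eq:det} and $A>0$. From \eqref{eq:mzero},
\[
L^2m_1\ge w+\lambda_2^2>\ell_2^2,\qquad L^2(1-m_1)=\frac{w\ell_1}{\ell_2}>\ell_1^2 .
\]
Thus $m_1(1-m_1)>v^2/L^4>B^2$. By \eqref{eq:squares}, $H_1$ is positive definite. The same holds for $H_2$.
\end{proof}

In dimension three we can move $\tau$ away from zero, up to the point where $F_3$ degenerates.

\begin{proposition}\label{prop:three}
Let $n=3$, $0\le\tau\le2$, and $j=\tau J\le2$. Then $Q_\tau\ge0$ for every $h$ satisfying \eqref{eq:trace}. If $Q_\tau=0$, then $p_3=-q_3$ and all other components of $h$ vanish.
\end{proposition}

\begin{proof}
We treat the three kinds of terms in turn.

\smallskip
\emph{The form $F_3$.} Its trace $1+2A$ is positive, since $L^2\ge4v>4J\ge2jJ$. The numerator in \eqref{eq:det} is
\begin{equation}\label{eq:detpositive}
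2w-jJ-j^2=2(w-J-2)+(2-j)(J+2+j)\ge0 .
\end{equation}
Hence $F_3\ge0$. It is degenerate only if $\lambda_1=\lambda_2$ and $j=2$. In that case $u_1=u_2=1/2$ and $A-B=-1/2$, so $F_3=B(p_3+q_3)^2$ with $B>0$.

\smallskip
\emph{The form $E_3$.} It is clearly positive definite if $\tau\le1$. In general,
\[
L^2E_3=(2L^2d_1+\lambda_1^2+jJ)a_3^2+(2L^2d_2+\lambda_2^2+jJ)b_3^2+2(jw-J)a_3b_3 .
\]
If $\tau\ge1$, then $L^2d_i\ge L^2u_i\ge w$, while $|jw-J|<2w$. So $E_3$ is positive definite in this case too.

\smallskip
\emph{The forms $d_i|S_i|^2+H_i$.} Since $n=3$, equation \eqref{eq:trace} gives $|S_i|^2=t_i^2$. By symmetry we take $i=1$. Let $m=m_1$ and $P=A+u_1=m+d_1$. In view of \eqref{eq:squares}, it remains to prove
\begin{equation}\label{eq:goal}
P-m^2-B^2>0 .
\end{equation}

Suppose first that $\tau\le1$, so that $j\le J$. By \eqref{eq:algebra},
\[
L^2P=2w+\lambda_2^2-jJ,\qquad L^2(1-P)=\lambda_1^2+jJ,\qquad L^2B=jw-J .
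\]
Expanding with $w^2=2w+\lambda_1^2+\lambda_2^2+J^2$, we obtain
\[
L^4\bigl(P(1-P)-B^2\bigr)
=\lambda_1^2(2w-jJ-j^2)+j(J-j)\lambda_2^2+2j\bigl(w(2J-j)-jJ^2\bigr).
\]
The first term is nonnegative by \eqref{eq:detpositive}, and the second because $j\le J$. For the third, $w\ge J+2$ gives
\[
w(2J-j)-jJ^2\ge(2-j)(J^2+J)+2(J-j)\ge0 .
\]
Therefore $P-m^2-B^2\ge P^2-m^2=d_1(P+m)$. Next,
\[
L^2(P+m)=3w+\lambda_2^2-2jJ+(1-\tau)(\lambda_2^2+\lambda_2s_2\ell_1).
\]
We have $3\ell_2+\lambda_2s_2\ge4\lambda_2$, since $(3+4\lambda_2^2)^2\ge16\lambda_2^2(1+\lambda_2^2)$. Hence
\[
3v+\lambda_2s_2\ell_1\ge4J\ge2jJ .
\]
Also $\tau\lambda_2s_2\ell_1\le\tau\lambda_2(1+\lambda_1)\le\lambda_2+2$. It follows that
\[
L^2(P+m)\ge1+\lambda_2^2-\lambda_2>0 .
\]
This proves \eqref{eq:goal} for $\tau\le1$.

Now let $1<\tau\le2$. Then $J\le j\le2J$ and $J\le2$, so $L^2A\ge J+2-2J\ge0$. If $m\le0$, then
\[
0\le-m=(\tau-1)u_1s_2^2-A<u_1-A .
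\]
By \eqref{eq:det} and \eqref{eq:detpositive}, $B^2\le P(A+u_2)$. Thus
\[
P-B^2\ge P(u_1-A)\ge(u_1-A)^2>m^2 .
\]

If $m>0$, then $m\le A$. Put $r=w-J\ge2$ and $D_\pm=A\pm B$. We have
\[
2(P-m^2-B^2)\ge2u_1+D_+(1-D_+)+D_-(1-D_-).
\]
By \eqref{eq:algebra} and \eqref{eq:AB},
\[
2u_1\ge\frac1r+\frac1{r+2J},\qquad
|D_-|\le\frac1r,\qquad
D_+=\frac{1+j}{r+2J}\le\frac{1+j}{2+j}\le\frac34 .
\]
Consequently,
\[
2(P-m^2-B^2)\ge\frac{5+j}{4(r+2J)}-\frac1{r^2}.
\]
The right side is positive, because
\[
(5+j)r^2-4r\ge r(6+2j)\ge12+4j>8j\ge8J .
\]
This completes the proof of \eqref{eq:goal}.
\end{proof}

\section{Proofs of the main theorems and sharpness}\label{sec:proofs}

We shall use the elementary identity
\begin{equation}\label{eq:rearrange}
\sum_{i=1}^2\lambda_is_i(\mu-\nu\lambda_{i'}^2)
=\mu(\lambda_1-\lambda_2)(s_1-s_2)+(\mu-\nu J)(\lambda_2s_1+\lambda_1s_2)
\end{equation}
for real numbers $\mu,\nu$. The product $(\lambda_1-\lambda_2)(s_1-s_2)$ is positive unless $\lambda_1=\lambda_2$.

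\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
Take $\tau=\kappa/2$. Then $0<\tau\le2$ and $j=\tau J\le2$, so $Q_\tau\ge0$ by Proposition~\ref{prop:three}. The curvature assumptions give $\Ric_M(e_i,e_i)\ge2$ and $K_N-\tau K_{i3}\le\tau$. By \eqref{eq:R} and \eqref{eq:rearrange},
\begin{equation}\label{eq:Rlower}
LR_\tau\ge2(\lambda_1-\lambda_2)(s_1-s_2)+(2-j)(\lambda_2s_1+\lambda_1s_2)\ge0 .
\end{equation}
The left side of \eqref{eq:bochner} is thus a nonnegative continuous function with integral zero. Hence $Q_\tau=R_\tau=0$ at every point.

By \eqref{eq:Rlower}, $\lambda_1=\lambda_2$ everywhere, and at each point their common value is $0$ or $2/\sqrt\kappa$. Since $M$ is connected, either $f$ is constant or $\lambda_1=\lambda_2=2/\sqrt\kappa$ on all of $M$. Assume the latter. Then $f$ is a submersion, so it maps onto $N$. Equality in \eqref{eq:Rlower} forces $K_N=\kappa$ and $K_{12}=K_{13}=K_{23}=1$. In dimension three, the lower bound on the sectional curvature says that all eigenvalues of the curvature operator are at least $1$. Their sum is $3$, so $M$ has constant curvature $1$.

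We now lift to the universal covers and regard $f$ as a map $\Sp^3\to\Sp^2_\kappa$. Let $\xi$ be a unit vector field spanning $\ker df$. Differentiating $df(\xi)=0$ and taking $e_3=\xi$, we obtain
\[
f^\alpha_{i3}=-\frac2{\sqrt\kappa}\langle\nabla_{e_i}\xi,e_\alpha\rangle .
\]
By Proposition~\ref{prop:three}, $f^1_{23}=-f^2_{13}$ and all other $f^\alpha_{i3}$ vanish. Since also $\langle\nabla_{e_i}\xi,\xi\rangle=0$, the tensor $\nabla\xi$ is skew. Thus $\xi$ is a unit Killing field on $\Sp^3$. It has the form $\xi(x)=Ix$ for an orthogonal complex structure $I$ on $\mathbb R^4$.

It follows that $f=\varphi\circ\pi$, where $\pi:\Sp^3\to\Sp^2_\kappa$ is the Hopf fibration defined by $I$. Both $f$ and $\pi$ multiply the lengths of vectors orthogonal to $\xi$ by $2/\sqrt\kappa$. Hence $\varphi$ is a local isometry of $\Sp^2_\kappa$, and therefore an isometry.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spheres}]
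Each of the three hypotheses implies $J\le4$; for the second one, use $v\ge1+J$. Theorem~\ref{thm:hopf} with $\kappa=1$ gives the conclusion.

For sharpness, let $\pi$ be the Hopf fibration and let $\varphi$ be a M\"obius transformation of $\Sp^2$. The map $\varphi\circ\pi$ is minimal, as observed in \cite{MS}. Indeed, it has $\lambda_1=\lambda_2$, its fibers are geodesics, and it is harmonic. So $f^\alpha_{33}=0$ and $f^\alpha_{11}+f^\alpha_{22}=0$, which gives \eqref{eq:mss}. If $\varphi$ is not an isometry, the singular values of $\varphi\circ\pi$ are not constant. As $\varphi$ tends to the identity, they tend uniformly to $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ricci}]
Take $\tau=0$. By \eqref{eq:R} and \eqref{eq:rearrange},
\[
LR_0\ge\rho(\lambda_1-\lambda_2)(s_1-s_2)+(\rho-K_NJ)(\lambda_2s_1+\lambda_1s_2)\ge0 .
\]
Integrating \eqref{eq:bochner} and using Lemma~\ref{lem:zero}, we obtain $\nabla df=0$ and $R_0=0$. In particular, the singular values are constant. If $\rho>0$ at some point, the first term above gives $\lambda_1=\lambda_2$. If in addition $f$ is not constant, the second gives $K_NJ=\rho$ on $M$.
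\end{proof}

To see that Theorem~\ref{thm:ricci} is sharp for $n\ne3$, let $M=\Sp^2$ if $n=2$, and let $M=\Sp^2\times\Sp^{n-2}$ if $n\ge4$, with unit spheres as factors. Then $\rho=1$. Compose the projection onto $\Sp^2$ with a M\"obius transformation that is close to the identity but is not an isometry. The resulting map is minimal and has $\nabla df\not\equiv0$, while $K_NJ$ is uniformly close to $1$.

\begin{thebibliography}{99}

\bibitem{ASS}
R.~Assimos, A.~Savas-Halilaj and K.~Smoczyk,
\emph{Graphical mean curvature flow with bounded bi-Ricci curvature},
Calc. Var. Partial Differential Equations \textbf{62} (2023).

\bibitem{CO}
S.-S.~Chern and R.~Osserman,
\emph{Complete minimal surfaces in Euclidean $n$-space},
J. Analyse Math. \textbf{19} (1967), 15--34.

\bibitem{Cordes}
H.~O.~Cordes,
\emph{\"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen},
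Math. Ann. \textbf{131} (1956), 278--312.

\bibitem{ES}
J.~Eells and J.~H.~Sampson,
\emph{Harmonic mappings of Riemannian manifolds},
Amer. J. Math. \textbf{86} (1964), 109--160.

\bibitem{GMMS}
A.~Georgakopoulos, M.~Magliaro, L.~Mari and A.~Savas-Halilaj,
\emph{Harmonic maps from $S^3$ to $S^2$ and the rigidity of the Hopf fibration},
arXiv:2511.16522.

\bibitem{JXY}
J.~Jost, Y.~L.~Xin and L.~Yang,
\emph{A spherical Bernstein theorem for minimal submanifolds of higher codimension},
Calc. Var. Partial Differential Equations \textbf{57} (2018).

\bibitem{MS}
M.~Markellos and A.~Savas-Halilaj,
\emph{Rigidity of the Hopf fibration},
Calc. Var. Partial Differential Equations \textbf{60} (2021); arXiv:2102.02070.

\bibitem{SS}
A.~Savas-Halilaj and K.~Smoczyk,
\emph{Bernstein theorems for length and area decreasing minimal maps},
Calc. Var. Partial Differential Equations \textbf{50} (2014), 549--577.

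\bibitem{Talenti}
G.~Talenti,
\emph{Sopra una classe di equazioni ellittiche a coefficienti misurabili},
Ann. Mat. Pura Appl. \textbf{69} (1965), 285--304.

\bibitem{TW}
M.-P.~Tsui and M.-T.~Wang,
\emph{Mean curvature flows and isotopy of maps between spheres},
Comm. Pure Appl. Math. \textbf{57} (2004), 1110--1126.

\bibitem{Wang}
M.-T.~Wang,
\emph{Long-time existence and convergence of graphic mean curvature flow in arbitrary codimension},
Invent. Math. \textbf{148} (2002), 525--543.

\end{thebibliography}

\end{document}
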